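\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hss}{\mathcal H_3^{\rm ss}}
\newcommand{\Tn}{\Theta_{\rm null}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
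\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Supersingular hyperelliptic curves of genus three]{Irreducible components of the supersingular hyperelliptic locus in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oort proved that the supersingular hyperelliptic curves of genus $3$ in odd characteristic $p$ form a locus of pure dimension one. We prove that the number of irreducible components of this locus is asymptotic to $p^6/8!$. The main point is that, on almost every component of the supersingular locus of $\CA_3$, each of the $36$ even theta constants vanishes along an irreducible curve. As applications, we estimate the genus of a typical component and the number of points of the locus over large finite fields.

MSC20: primary 11G20, 14G17, 14H10; secondary 11G18, 14H42, 14K10
\end{abstract}

\maketitle

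\section{Introduction}

A basic problem about a moduli space of curves in characteristic $p$ is to describe its supersingular locus: to find its dimension and to count its irreducible components. For the moduli space $\CA_g$ of principally polarized abelian varieties, both parts of the problem are solved. The dimension is $\lfloor g^2/4\rfloor$, and the number of components is a class number of quaternion Hermitian lattices. This is due to Katsura and Oort for $g=2,3$ \cite{KO1,KO2} and to Li and Oort in general \cite{LO}.

Let $\CH_g$ be the moduli space of smooth hyperelliptic curves of genus $g$ over $\overline{\FF}_p$, and let $\CH_g^{\rm ss}$ be its supersingular locus. Since $\CH_2$ is open in $\CA_2$, the first new case is $g=3$. In 1991, Oort showed for odd $p$ that $\Hss$ is non-empty and that all its components have dimension one \cite{Oo}. More recently, Pieper gave an algorithm for the theta constants of supersingular abelian threefolds \cite{Pi}, and Karemaker, Yobuko and Yu studied the automorphism groups of these threefolds \cite{KYY}. See \cite{AP} for the $p$-rank strata of $\CH_g$.

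The number of components of $\Hss$ has remained unknown. The class number formula and a degree count place it between constant multiples of $p^6$ and $p^7$, and we are not aware of a better estimate. In this paper, we determine it asymptotically.

\begin{theorem}[See Theorem \ref{Tmain}]\label{Tintro1}
As $p\to\infty$, the number of irreducible components of $\Hss$ is
\[
(1+o(1))\,\frac{p^6}{8!}.
\]
\end{theorem}

We do not obtain an exact formula for individual primes, and our error term is not explicit.

The constant arises as follows. The supersingular locus of $\CA_3$ is a union of about $p^6/1451520$ surfaces. On each of them, the hyperelliptic locus is cut out by the product of $36$ theta constants, and $1451520/36=8!$. The lower bound in Theorem \ref{Tintro1} follows easily from this. The content of the theorem is that the divisor of a single theta constant is almost always irreducible. Bertini's theorem does not apply, because this divisor is one specified member of its linear system.

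Our method is to count singular points on all the surfaces at once. It has three steps:\\
(i) a theta-null curve with two components transverse to the ruling of its surface has total $\delta$-invariant at least of order $p^2$, Lemma \ref{Lcurve};\\
(ii) every singular point comes from a single scheme $Z$ of marked hyperelliptic curves, which is finite, has $O(p^6)$ points, and has local rings of bounded length, Propositions \ref{PZ} and \ref{Psing};\\
(iii) a point of $Z$ is shared by $O(1)$ surfaces unless it lies in a subset $Z^*$, whose points are shared by $O(p^2)$ surfaces, and $\#Z^*=o(p^6)$, Lemma \ref{Lrigid} and Proposition \ref{PZstar}.

For (ii), we use the fact that the Cartier operator is horizontal for the Gauss--Manin connection. This idea goes back to Igusa's proof that the Hasse polynomial has simple roots \cite{Ig} and to Manin \cite{Ma}. Here it shows that $Z$ is tangent to an isoperiodic foliation, of the kind studied over $\CC$ in \cite{Mc}, and the rest is a calculation in characteristic zero. For (iii), we construct an auxiliary polynomial in the manner of Stepanov \cite{St}; compare \cite{CZ}.

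We deduce two applications. The first concerns the geometry of the components.

\begin{theorem}[See Theorem \ref{Tgenus}]
All but $o(p^6)$ of the irreducible components of $\Hss$ have geometric genus $p^3/2-5p^2/4+o(p^2)$.
\end{theorem}

The second, Corollary \ref{Cpoints}, estimates the number of points of $\Hss$ over $\FF_{p^{2n}}$ for large $n$.

\subsection*{Organization of the paper} \mbox{ } \\

Section \ref{Sback} collects facts about de Rham cohomology, theta constants, and superspecial abelian threefolds.

In Section \ref{Ssurf}, we compute the tangent spaces of the supersingular surfaces and introduce the theta-null curves on them.

Section \ref{Smarked} contains the estimates for $Z$ and $Z^*$.

In Section \ref{Scomp}, we bound the singularities of the theta-null curves and prove the main theorem. The applications are in Section \ref{Sapp}.

The appendix contains the calculation in characteristic zero.

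\section{Notation and background}\label{Sback}

\subsection{Conventions} \mbox{ } \\

Let $p$ be a sufficiently large prime and let $k=\overline{\FF}_p$. Implied constants do not depend on $p$. The automorphism group of a polarized abelian threefold acts faithfully on its $3$-torsion, so it has order $O(1)$.

We use B\'ezout's inequality in the following form \cite[\S12.3]{Fu}. On a closed subset of $\bA^n$ of pure dimension $r$ and degree $e$, any collection of polynomials of degree at most $e'$ has at most $e(e')^r$ isolated common zeros.

\subsection{De Rham cohomology and flags}\label{SdR} \mbox{ } \\

Let $Y$ be a principally polarized abelian scheme of relative dimension $3$. Write $H=H^1_{\rm dR}(Y)$, with its symplectic pairing $\langle\ ,\ \rangle$ and Gauss--Manin connection $\nabla$. Let $\omega=(\Lie Y)^\vee\subset H$ be the Hodge bundle. The Kodaira--Spencer map is
\[
\kappa(v)(a,b)=\langle a,\nabla_vb\rangle,\qquad a,b\in\omega.
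\]
It identifies the tangent space of $\CA_3$ with $\Sym^2\Lie Y$.

In characteristic $p$, Verschiebung gives a surjection $V:H\to\omega^{(p)}$ with Lagrangian kernel. It is horizontal for the canonical connection on $\omega^{(p)}$. Hence $V^{-1}(L^{(p)})$ is horizontal for every subbundle $L\subset\omega$. The restriction of $V$ to $\omega$ is dual to the $p$-th power map of $\Lie Y$, and its corank is the $a$-number. For a Jacobian, $V$ is the Cartier operator. See \cite{Od,Ka}.

\begin{definition}
A \emph{flag} is a pair of subbundles $L_1\subset L_2\subset\omega$ of ranks $1$ and $2$. We write $U_1\subset U_2\subset\Lie Y$ for the annihilators of $L_2$ and $L_1$ respectively, and $L_i^\perp$ for the orthogonal complement of $L_i$ in $H$. We consider three closed conditions on a flag:
\begin{align*}
&\text{(F1)}\quad V^{-1}(L_2^{(p)})=L_1^\perp;\\
&\text{(F2)}\quad V(L_2)\subset L_1^{(p)};\\
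&\text{(F3)}\quad V^{-1}(L_1^{(p)})=L_2^\perp.
\end{align*}
\end{definition}

\subsection{Theta constants}\label{Stheta} \mbox{ } \\

Let $\CA_3^+$ be the stack of principally polarized abelian threefolds $Y$ with an even symmetric theta divisor $\Theta$. Such divisors correspond to even quadratic forms on $Y[2]$ refining the Weil pairing \cite{Mu}. Thus $\CA_3^+\to\CA_3$ is finite \'etale of degree $36$.

The theta constant $\theta$ is the canonical section of $0^*\cO(\Theta)$, and $\Tn\subset\CA_3^+$ is its zero scheme. The square of $0^*\cO(\Theta)$ equals $\det\omega$ up to torsion \cite[Theorem I.5.1]{FC}. At a point of $\Tn$, let $Q\in\Sym^2\omega$ be the quadratic term of an equation for $\Theta$ at the origin. By the heat equation \cite{We}, the differential $d\theta$ is a non-zero multiple of $Q$.

We call $Y$ \emph{decomposable} if it is a non-trivial product of principally polarized abelian varieties.

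\begin{lemma}\label{Ltheta}
At every point $(Y,\Theta)$ of $\Tn$ we have $Q\neq0$, so $\Tn$ is smooth. More precisely:
\begin{enumerate}
\item If $Y$ is indecomposable, then it is the Jacobian of a smooth hyperelliptic curve, and $\Theta$ is its only even theta divisor through the origin. The Torelli map from the stack of hyperelliptic curves to $\Tn$ is \'etale at this point, and the conormal direction $Q$ is the equation of the canonical conic.
\item If $Y$ is decomposable, then there is a polarized decomposition $Y=E\times Y'$ with $\dim E=1$ such that $Q=aa'$, where $a\in\omega_E$ and $a'\in\omega_{Y'}$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
An indecomposable $Y$ is the Jacobian of a smooth curve. In genus $3$, an effective even theta characteristic is a $g^1_2$, which is unique. By Riemann's singularity theorem, $\Theta$ then has multiplicity two at the origin, so $Q\ne0$. Multiplication maps $\Sym^2\omega$ onto the $5$-dimensional space of invariant quadratic differentials, and the conic spans the kernel. This proves (1).

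In case (2), we can choose the decomposition so that $\Theta$ is the sum of the pullbacks of odd theta divisors on $E$ and $Y'$. In dimension at most two, an odd theta divisor has multiplicity one at the origin.
\end{proof}

\subsection{Superspecial abelian threefolds}\label{Smass} \mbox{ } \\

Let $\Sigma$ be the set of isomorphism classes of superspecial principally polarized abelian threefolds over $k$. The mass formula \cite{Ek} and Hashimoto's class number formula \cite{Ha} give
\begin{equation}\label{Emass}
\sum_{X\in\Sigma}\frac1{\#\Aut X}=\frac{(p-1)(p^2+1)(p^3-1)}{2903040},
\qquad
\#\Sigma=(1+o(1))\frac{p^6}{1451520}.
\end{equation}
Comparing these, we see that $\Aut X=\{\pm1\}$ for all but $o(p^6)$ elements $X\in\Sigma$. By the mass formulas in dimensions one and two, only $O(p^4)$ elements of $\Sigma$ are decomposable.

\section{The supersingular surfaces}\label{Ssurf}

\subsection{The families of Katsura and Oort} \mbox{ } \\

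We follow \cite{KO2}, \cite[\S9.4]{LO} and \cite[\S3]{KYY}. An \emph{$\alpha$-group} is a group scheme locally isomorphic to a power of $\alpha_p$. It is determined by its Lie algebra $S$, and its Cartier dual has Lie algebra $S^\vee$. If it is the kernel of an isogeny $Y\to Y'$, there is an exact sequence of vector bundles
\begin{equation}\label{ELie}
0\to S\to\Lie Y\to\Lie Y'\to S^{(p)}\to0.
\end{equation}

Fix $X\in\Sigma$. Write $X=Y_2^{(p)}$, and let $\lambda_2$ be the pullback to $Y_2$ of the polarization of $X$ by Frobenius. Consider chains of isogenies
\[
(Y_2,\lambda_2)\xrightarrow{\rho_2}(Y_1,\lambda_1)\xrightarrow{\rho_1}(Y_0,\lambda_0),
\]
compatible with the polarizations, such that $\ker\rho_2$ and $\ker\lambda_1$ are $\alpha$-groups of order $p^2$ and $\ker\rho_1$ is an $\alpha$-group of order $p$. Then $\lambda_0$ is principal.

\begin{theorem}[Katsura--Oort, Li--Oort]\label{TLO}
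These chains are parametrized by a smooth projective surface $P_X$ with the following properties.
\begin{enumerate}
\item In the plane of $2$-dimensional subspaces of $\Lie Y_2$, the possible kernels of $\rho_2$ form a Fermat curve $C$ of degree $p+1$. The surface $P_X$ is the bundle of lines in $K=\Lie\ker\lambda_1$ over $C$, with tautological line bundle $W=\Lie\ker\rho_1$.
\item Frobenius factors as $\psi\circ\rho_2$ with $\psi:Y_1\to X$. Taking $\rho_1=\psi$ defines a section $T\subset P_X$, along which $Y_0=X$.
\item The $a$-number of $Y_0$ is $1$ away from $T$ and from the fibers over $C(\FF_{p^2})$. On each of these fibers, $Y_1$ is superspecial, exactly $p^2+1$ points have $a$-number $3$, and the others have $a$-number $2$.
\item The images of the surfaces $P_X$, for $X\in\Sigma$, cover the supersingular locus of $\CA_3$.
\end{enumerate}
\end{theorem}

We call the fibers over $C(\FF_{p^2})$ \emph{special}.

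\begin{notation}\label{Nflag}
On $P_X$, the bundles $H$ and $\omega$ are those of $Y_0$. Let $\sigma=\rho_1^t\lambda_0:Y_0\to Y_1^t$. Define a flag by
\[
U_1=K/W=\Lie\ker\sigma,\qquad U_2=(\Lie Y_1)/W.
\]
Thus $U_2$ is the image of $\Lie\rho_1$, and $L_2=\sigma^*\omega_{Y_1^t}$. Let $\CT=U_1\cdot U_2\subset\Sym^2\Lie Y_0$. It has rank two, and its annihilator is $L_1\cdot\omega+L_2\cdot L_2$.
\end{notation}

We recall some numerical classes; see also \cite{Oo,GH}. Let $h$ be the pullback of the hyperplane class of $C$, let $\xi=-c_1(W)$, and let $\eta=h+\xi$. Since $\ker\lambda_1$ is self-dual, $K$ has degree zero. So $h^2=\xi^2=0$ and $h\xi=p+1$. Also $\Lie\ker\psi=\cO_C(1)$. Together with \eqref{ELie}, this gives
\begin{gather}
T\equiv\xi-h,\qquad c_1(\omega)\equiv(p-1)\eta,\qquad \eta\cdot T=0,\qquad \eta^2=-T^2=2(p+1),\label{Enum}\\
c_1(U_1)\equiv\xi,\qquad c_1(U_2)\equiv\xi-(p-1)h,\qquad c_1(T_{P_X})\equiv2\xi-(p-2)h.\label{Enum2}
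\end{gather}

\subsection{The flag} \mbox{ } \\

\begin{lemma}\label{Lflag}
The flag on $P_X$ satisfies {\rm(F1)} and {\rm(F2)}. It satisfies {\rm(F3)} on the special fibers.
\end{lemma}

\begin{proof}
Since $P_X$ is reduced, it suffices to check (F1) and (F2) where the $a$-number is $1$. There the $p$-th power map on $\Lie Y_0$ is nilpotent with kernel of dimension one, so it has a unique stable subspace of each dimension. Both $U_1$ and $U_2$ are stable. Dually, $V(\omega)=L_2^{(p)}$, $V(L_2)=L_1^{(p)}$ and $V(L_1)=0$. This gives (F2). The Lagrangians $\omega$ and $\ker V$ both contain $L_1$, so
\[
V^{-1}(L_2^{(p)})=\omega+\ker V\subset L_1^\perp.
\]
Both sides have dimension $5$, which gives (F1).

On a special fiber, it suffices to check (F3) where the $a$-number is $2$. Since $Y_1^t$ is superspecial, $V(L_2)=0$. Since $Y_1$ is superspecial, the $p$-th power map kills $U_2$, and so $V(\omega)=L_1^{(p)}$. Thus $V^{-1}(L_1^{(p)})=\omega+\ker V\subset L_2^\perp$, and both sides have dimension $4$.
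\end{proof}

The \emph{triple} of a point of $P_X$ is the isomorphism class of $(Y_0,\lambda_0,U_1)$.

\begin{lemma}\label{Lrigid}
Let $y\in P_X(k)$.
\begin{enumerate}
\item The triple of $y$ determines $(Y_1,\lambda_1,\rho_1)$. A tangent vector at $y$ along which the triple is constant is zero.
\item The number of pairs $(X',y')$, with $X'\in\Sigma$ and $y'\in P_{X'}(k)$, having the same triple as $y$ is $O(p^2)$.
\item If $y$ is not on a special fiber, then every such pair has $X'=X$ and $y'\in\Aut(X)\,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\ker\sigma$ has height one, so it is determined by its Lie algebra $U_1$. It determines $\sigma$, and hence $\rho_1$ and $\lambda_1$ by duality. This also holds over $k[\epsilon]$. If $Y_1$ is constant over $k[\epsilon]$, then so is $\rho_2$, by rigidity of homomorphisms. This proves (1).

For each pair $(X',y')$, choose an isomorphism of triples. By (1), it identifies the fiber through $y'$ with the fiber through $y$, and $\ker\psi'$ becomes a superspecial point of the latter. If two pairs give the same superspecial point, their isogenies $Y_1\to X'$ are isomorphic. Then their chains are isomorphic, so the two pairs have the same $X'$ and differ by an automorphism of $X'$. A fiber has $p^2+1$ superspecial points if it is special, and one otherwise. This proves (2) and (3).
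\end{proof}

\subsection{The Kodaira--Spencer map} \mbox{ } \\

Near a point of $T$, we use local coordinates $(t,u)$ on $P_X$ such that $T=\{t=0\}$ and $u$ comes from $C$.

\begin{proposition}\label{PKS}
The map $\kappa$ sends $T_{P_X}$ into $\CT$, and it is an isomorphism onto $\CT$ away from $T$. Near $T$, the sections $\kappa(\partial_t)$ and $t^{-1}\kappa(\partial_u)$ form a basis of $\CT$, and $\kappa(\partial_t)$ generates $U_1\cdot U_1$.
\end{proposition}

\begin{proof}
By (F1), the line bundle $L_1$ is horizontal, so $\kappa(v)$ kills $L_1\cdot\omega$ for every $v$. Let $\sigma':X\to Y_1^t$ be dual to $\psi$. The pairings on $H^1_{\rm dR}(Y_1^t)$ obtained through $\sigma^*$ and through $\sigma'^*$ agree, since both are the pairing attached to $\lambda_1$. For sections $a,b$ of $\omega_{Y_1^t}$, this gives
\[
\langle\sigma^*a,\nabla_v\sigma^*b\rangle=\langle\sigma'^*a,\nabla_v\sigma'^*b\rangle=0,
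\]
because $X$ is constant. So $\kappa(v)$ kills $L_2\cdot L_2$, and $\kappa(v)\in\CT$.

Suppose that $\kappa(v)=0$ at a point with $a$-number $1$. At and near this point, $L_2$ is the fiberwise intersection of $\omega$ and $V^{-1}(L_1^{(p)})$. Both are preserved by $\nabla_v$. Hence $Y_0$ and $L_2$ are constant along $v$, and $v=0$ by Lemma \ref{Lrigid}(1).

It follows that the determinant of $\kappa:T_{P_X}\to\CT$ vanishes on an effective divisor. By \eqref{Enum2}, the class of this divisor is
\[
2c_1(U_1)+c_1(U_2)-c_1(T_{P_X})\equiv\xi-h\equiv T.
\]
The divisor contains $T$, because $Y_0$ is constant on $T$. So it equals $T$. Since $\kappa(\partial_u)$ vanishes on $T$, we obtain the stated basis. Finally, $Y_1$ is constant on each fiber, so $L_2$ is horizontal along the fibers. Thus $\kappa(\partial_t)$ kills $L_2\cdot\omega$, which means that it lies in $U_1\cdot U_1$.
\end{proof}

\subsection{The theta-null curves} \mbox{ } \\

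The group $Y_0[2]$ is constant over $P_X$. So $P_X\to\CA_3$ has $36$ lifts to $\CA_3^+$, which we index by $m$. Let $\theta_m$ be the corresponding pullback of $\theta$. By Section \ref{Stheta} and \eqref{Enum}, it is a section of a line bundle of class $d\eta$, where $d=(p-1)/2$. Set $\varepsilon=1$ if $\theta_m$ vanishes on $T$, and $\varepsilon=0$ otherwise.

A curve in $P_X$ is \emph{dominant} if it maps onto $C$. For a reduced curve $D$, let $\delta(D)$ be the sum of the $\delta$-invariants of its singular points.

\begin{lemma}\label{Lcurve}
The section $\theta_m$ vanishes to order exactly $\varepsilon$ along $T$. Let $D_{X,m}={\rm div}(\theta_m)-\varepsilon T$, and let $n_{X,m}$ be the number of its dominant irreducible components.
\begin{enumerate}
\item The curve $D_{X,m}$ has $O(p)$ irreducible components, and $n_{X,m}\geq1$.
\item If $D_{X,m}$ is reduced, then $\delta(D_{X,m})\geq(p+1)(d-1)(n_{X,m}-1)$.
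\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varepsilon=1$. By Proposition \ref{PKS}, the restriction of $\partial_t\theta_m$ to $T$ is the value on $U_1\cdot U_1$ of a fixed non-zero quadratic form $Q$ on $\Lie X$. The map $U_1:T\to\PP(\Lie X)$ is unramified by Lemma \ref{Lrigid}(1). As $T$ has positive genus, its image lies neither in a line nor in a smooth conic. So $\partial_t\theta_m$ does not vanish identically on $T$.

Let $\Phi$ be the class of a fiber. Then $D_{X,m}\cdot\Phi=d-\varepsilon$ and $D_{X,m}\cdot T=2\varepsilon(p+1)$. Hence $1\leq n_{X,m}\leq d$, and at most $2(p+1)$ components are fibers. This proves (1).

An irreducible curve $\Gamma\neq T$ has class $a\eta+b\Phi$, with $a=\Gamma\cdot\Phi\geq0$ and $b=\Gamma\cdot T\geq0$. Let $\Gamma_i$ be the dominant components and let $a_i$ be their degrees over $C$. Then
\[
\delta(D_{X,m})\geq\sum_{i<j}\Gamma_i\cdot\Gamma_j\geq(p+1)\sum_ia_i\sum_{j\neq i}a_j\geq(p+1)(d-\varepsilon)(n_{X,m}-1).\qedhere
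\]
\end{proof}

\section{Hyperelliptic curves with a marked point}\label{Smarked}

In this section, we count the hyperelliptic curves for which the flag of differentials vanishing at a point satisfies the conditions of Section \ref{SdR}.

\subsection{The family and its foliation} \mbox{ } \\

Let $f=x(x-1)\prod_{i=1}^5(x-z_i)$. Let $B\subset\bA^6$ be the open set of points $(z_0,z_1,\dots,z_5)$ for which $f$ is separable. We work over $\ZZ[1/N]$, where $N$ is fixed and sufficiently divisible. Over $B$, consider the curve $y^2=f(x)$ and the point $x=z_0$ of its quotient $\PP^1$. The marked point may be a branch point. Every hyperelliptic curve of genus $3$ with a point on its quotient, over an Artin local $k$-algebra, is a pullback of this family.

The classes $e_i=x^i\,dx/y$, for $0\leq i\leq5$, form a basis of $H$, and $e_0,e_1,e_2$ form a basis of $\omega$. The \emph{osculating flag} is given by $L_1=\langle b_1\rangle$ and $L_2=\langle b_1,b_2\rangle$, where
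\[
b_1=(x-z_0)^2\,dx/y,\qquad b_2=(x-z_0)\,dx/y.
\]
In other words, $U_1$ is the point $z_0$ of the canonical conic and $U_2$ is the tangent line there.

\begin{proposition}\label{Pfol}
Over $\QQ$, the following hold.
\begin{enumerate}
\item The map $T_B\to\Hom(L_1,H/L_1)$ induced by $\nabla$ is surjective. Its kernel is generated by a nowhere vanishing vector field $\partial$.
\item There is an integer $j_0$ such that the sections $\nabla_\partial^ib_1$ and $\nabla_\partial^ib_2$, for $0\leq i\leq j_0$, generate $L_1^\perp$ at every point of $B$.
\end{enumerate}
\end{proposition}

We prove this in the appendix. After enlarging $N$, both statements hold over $\ZZ[1/N]$, and hence over $k$, with the same $j_0$.

\subsection{The scheme $Z$} \mbox{ } \\

Over $k$, write $f^{(p-1)/2}=\sum c_nx^n$. The Cartier operator is given by
\[
V(e_j)=\sum_{i=0}^2c_{(i+1)p-j-1}\,e_i^{(p)}.
\]
Define sections $\varphi,\varphi'$ of $H^\vee$ by
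\[
\varphi(e_j)=\sum_{i=0}^2c_{(i+1)p-j-1}\,z_0^{ip},\qquad
\varphi'(e_j)=\sum_{i=1}^2i\,c_{(i+1)p-j-1}\,z_0^{(i-1)p}.
\]
They are horizontal, because $V$ is horizontal and $dz_0^p=0$. They are linearly independent at every point, because $V$ is surjective. Their coordinates are polynomials of degree at most $5p$. By construction,
\[
V^{-1}(L_2^{(p)})=\ker\varphi,\qquad V^{-1}(L_1^{(p)})=\ker\varphi\cap\ker\varphi'.
\]

\begin{definition}
Let $Z\subset B_k$ be the closed subscheme where the osculating flag satisfies (F1) and (F2). Its equations are $\varphi(L_1^\perp)=0$ and $\varphi'(L_2)=0$. Let $Z^*\subset Z(k)$ be the subset where (F3) also holds.
\end{definition}

\begin{proposition}\label{PZ}
The scheme $Z$ is finite, each of its local rings has length at most $j_0$, and $\#Z(k)=O(p^6)$.
\end{proposition}

\begin{proof}
On $Z$, we have $L_1^\perp=\ker\varphi$, so the restriction of $L_1$ to $Z$ is horizontal. By Proposition \ref{Pfol}(1), every $1$-form on $B_k$ that kills $\partial$ therefore vanishes in $\Omega_Z$. In particular, $\Omega_Z$ is locally generated by one element. So the completed local ring of $Z$ at a point $z$ is $k[[t]]/(t^n)$, with $1\leq n\leq\infty$ and $t^\infty=0$.

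Suppose that $n>j_0$. Lift $t$ to a function near $z$ on $B_k$. Then $\partial t$ is a unit at $z$, and
\[
dg=\frac{\partial g}{\partial t}\,dt\quad\text{in }\Omega_Z
\]
for every function $g$, where the fraction is the quotient of $\partial g$ by $\partial t$. Hence, if $g|_Z\in(t^i)$ with $1\le i\leq n$, then $(\partial g)|_Z\in(t^{i-1})$.

Apply this to $g=\varphi'(b_1)$ and $g=\varphi'(b_2)$, which vanish on $Z$. Since $\varphi'$ is horizontal, we find that $\varphi'(\nabla_\partial^ib_1)$ and $\varphi'(\nabla_\partial^ib_2)$ vanish at $z$ for all $i\leq j_0$. By Proposition \ref{Pfol}(2), the functional $\varphi'$ kills $L_1^\perp=\ker\varphi$ at $z$. This contradicts the independence of $\varphi$ and $\varphi'$.

Thus $n\leq j_0$ and $Z$ is finite. The bundles $L_1^\perp$ and $L_2$ have generators that do not depend on $p$, so $Z$ is defined by polynomials of degree $O(p)$. B\'ezout's inequality gives the last assertion.
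\end{proof}

\subsection{The subset $Z^*$} \mbox{ } \\

\begin{proposition}\label{PZstar}
As $p\to\infty$, we have $\#Z^*=o(p^6)$.
\end{proposition}

The reason for the saving is that (F3) prescribes a point of a $7$-dimensional Grassmannian, while $B$ has dimension $6$.

\begin{proof}
Identify $H$ with $H^\vee$ by the pairing. Let $\gamma=\varphi\wedge\varphi'$, a horizontal and nowhere vanishing section of $\bigwedge^2H$ over $B_k$. The plane it represents is isotropic, since $\varphi$ and $\varphi'$ kill the Lagrangian $\ker V$. At a point of $Z^*$, the section $\gamma$ is proportional to $\ell=b_1\wedge b_2$.

Fix $n\geq1$. Over $B_\QQ$, let $\CV_n$ be the bundle of homogeneous functions of degree $n$ on the cone over the Grassmannian of isotropic planes in $H$. It is the flat bundle attached to an irreducible representation of ${\rm Sp}_6$, and its rank is at least a positive constant times $n^7$. The monodromy group of the family is Zariski dense in ${\rm Sp}_6$ \cite{AC}. So $\CV_n$ is irreducible as a flat bundle.

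Evaluation at $\ell$ is a section ${\rm ev}_\ell$ of $\CV_n^\vee$. For a multi-index $\alpha$, write $\nabla^\alpha$ for the corresponding derivative in $z_0,\dots,z_5$. Let $M$ be the largest integer with $M^6<\operatorname{rank}\CV_n$. Then $M\gg n^{7/6}$, and we take $n$ large enough that $M\geq6$. There are at most $M^6$ multi-indices with $|\alpha|<M$. By linear algebra, there is a non-zero section $F$ of $\CV_n$, with polynomial coefficients, that is killed by $\nabla^\alpha{\rm ev}_\ell$ for all $|\alpha|<M$.

By the Leibniz rule and induction on $|\alpha|$, the pairing of $\nabla^\alpha F$ with $\nabla^\beta{\rm ev}_\ell$ is zero whenever $|\alpha|+|\beta|<M$. In particular,
\begin{equation}\label{Evanish}
(\nabla^\alpha F)(\ell)=0\qquad\text{for }|\alpha|<M.
\end{equation}
The derivatives of $F$ generate a non-zero coherent subsheaf of $\CV_n$ that is stable under $\nabla$. By irreducibility, finitely many of them generate $\CV_n$. This fact and \eqref{Evanish} remain true modulo $p$ once $p$ is large in terms of $n$.

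For such $p$, consider the polynomial $G=F(\gamma)$ on $\bA^6_k$. Since $\gamma$ is horizontal, the partial derivative of $G$ of multi-index $\alpha$ is $(\nabla^\alpha F)(\gamma)$. Therefore $G\neq0$. By \eqref{Evanish}, and because we may assume $p>M$, the polynomial $G$ has multiplicity at least $M$ at every point of $Z^*$. The coordinates of $\gamma$ have degree at most $10p$, so $\deg G\leq11np$ for large $p$.

Let $I$ be the homogeneous ideal of the finite set $Z^*\subset\PP^6$. By the theorem of Hochster and Huneke \cite{HH}, its symbolic powers satisfy $I^{(6r)}\subset I^r$ for all $r$. The homogenization of $G$ lies in $I^{(M)}$. So $I$ contains a non-zero form of degree at most $11np/\lfloor M/6\rfloor=O(n^{-1/6}p)$.

On the hypersurface defined by this form, the points of $Z^*$ are isolated zeros of the equations of $Z$. By B\'ezout's inequality, $\#Z^*=O(n^{-1/6}p^6)$ for all $p$ large in terms of $n$, with an implied constant independent of $n$. Since $n$ is arbitrary, the result follows.
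\end{proof}

\section{Components of the supersingular locus}\label{Scomp}

\subsection{Singular points of the theta-null curves} \mbox{ } \\

\begin{proposition}\label{Psing}
Let $X\in\Sigma$ be indecomposable. Then $D_{X,m}$ is reduced, and each of its singular points $y$ has $\delta$-invariant at most $j_0$. The triple of $y$ comes from a point of $Z$. If $y$ is on a special fiber, it comes from a point of $Z^*$.
\end{proposition}

\begin{proof}
Let $g$ be a local equation for $D_{X,m}$. Let $S$ be the singular scheme, defined by $g$ and its two partial derivatives. Then $S$ maps to $\Tn$.

We claim that $d\theta$ kills $\CT$ on $S$. Away from $T$, this is immediate from Proposition \ref{PKS}. At a point of $S\cap T$, we have $\varepsilon=1$ and can write $\theta_m=tg$. Then
\[
d\theta\bigl(\kappa(\partial_t)\bigr)=g+t\,\partial_tg,\qquad
d\theta\bigl(t^{-1}\kappa(\partial_u)\bigr)=\partial_ug.
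\]
Both vanish on $S$, which proves the claim.

Next we show that $Y_0$ is indecomposable at each $y\in S(k)$. Suppose not, and write $Y_0=E\times Y'$ and $Q=aa'$ as in Lemma \ref{Ltheta}(2). Assume first that $a\notin L_2$. Since $Q$ kills $U_1\cdot U_2$, the form $a'$ kills $U_2$. So $L_1\subset\omega_{Y'}$ and $H^1_{\rm dR}(E)\subset L_1^\perp$. Now (F1) gives $\omega_E\subset L_2$, a contradiction. Thus $a\in L_2$, which means that $U_1\subset\Lie Y'$. Then $\ker\sigma\subset Y'$, so $E$ is a principally polarized factor of $(Y_1,\lambda_1)$. As $\ker\psi\subset\ker\lambda_1$ lies in the complementary factor, $E$ is also a factor of $X$. This contradicts the hypothesis.

Let $R$ be an Artin quotient of $\cO_{S,y}$. By Lemma \ref{Ltheta}(1), the abelian scheme $Y_0$ over $R$ is the Jacobian of a hyperelliptic curve, and $d\theta$ defines its canonical conic. By the claim, $U_1$ is an $R$-point of the conic and $U_2$ is its tangent line. So we obtain a morphism ${\rm Spec}\,R\to B_k$ under which the osculating flag pulls back to the flag of Notation \ref{Nflag}. It factors through $Z$ by Lemma \ref{Lflag}, and its closed point lies in $Z^*$ if $y$ is on a special fiber. It is injective on tangent vectors by Lemma \ref{Lrigid}(1), so it is a closed immersion.

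By Proposition \ref{PZ}, the length of $R$ is at most $j_0$. Hence $\cO_{S,y}$ has length at most $j_0$, and $D_{X,m}$ is reduced. For a reduced curve on a smooth surface, the partial derivatives of a local equation lie in the conductor, and the colength of the conductor in the local ring is the $\delta$-invariant. So this invariant is at most $j_0$.
\end{proof}

\begin{corollary}\label{Cdelta}
Summing over all indecomposable $X\in\Sigma$ and all $m$, we have
\[
\sum_{X,m}\delta(D_{X,m})=o(p^8)\qquad\text{and}\qquad\sum_{X,m}(n_{X,m}-1)=o(p^6).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{Psing} and Lemma \ref{Lrigid}, the first sum is $O(\#Z(k)+p^2\,\#Z^*)$. This is $o(p^8)$ by Propositions \ref{PZ} and \ref{PZstar}. The second estimate follows from Lemma \ref{Lcurve}(2).
\end{proof}

A component of $D_{X,m}$ that is a fiber produces fewer singular points than a dominant one, so we treat fibers separately.

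\begin{lemma}\label{Lfibers}
The fibers contained in the curves $D_{X,m}$, for $X$ indecomposable, have $O(p^5)$ distinct images in $\CA_3$.
\end{lemma}

\begin{proof}
The image of a fiber depends only on the isomorphism class of $(Y_1,\lambda_1)$. A fiber contained in $D_{X,m}$ has intersection number $d-\varepsilon$ with the rest of $D_{X,m}$. By Proposition \ref{Psing}, it contains at least $(d-1)/j_0$ singular points. By Lemma \ref{Lrigid}(1), two of these have the same triple only if they differ by an automorphism of $(Y_1,\lambda_1)$. So the fiber accounts for $\gg p$ triples coming from $Z$. Non-isomorphic pairs $(Y_1,\lambda_1)$ account for different triples, and $\#Z(k)=O(p^6)$.
\end{proof}

\subsection{Conclusion} \mbox{ } \\

\begin{definition}
A pair $(X,m)$ is \emph{good} if $\Aut X=\{\pm1\}$, the section $\theta_m$ does not vanish on $T$, and $D_{X,m}$ is irreducible.
\end{definition}

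\begin{theorem}\label{Tmain}
All but $o(p^6)$ of the $36\,\#\Sigma$ pairs $(X,m)$ are good. The curves $D_{X,m}$ attached to good pairs give distinct irreducible components of $\Hss$, and there are $o(p^6)$ other components. In particular, $\Hss$ has $(1+o(1))\,p^6/8!$ irreducible components.
\end{theorem}

\begin{proof}
By Section \ref{Smass}, we have $\Aut X=\{\pm1\}$ for all but $o(p^6)$ pairs, and such an $X$ is indecomposable. If in addition $\theta_m$ vanishes on $T$, then $X$ is a hyperelliptic Jacobian. The superspecial hyperelliptic curves correspond to the finitely many zeros $(z_1,\dots,z_5)$, with $f$ separable, of the polynomials $c_{ip-j}$ for $1\leq i,j\leq3$. There are $O(p^5)$ of them by B\'ezout's inequality. For the remaining pairs, $D_{X,m}$ is disjoint from $T$, so all its components are dominant. The first assertion now follows from Corollary \ref{Cdelta}.

Identify the points of $\CH_3$ with their Jacobians. By Theorem \ref{TLO}(4) and Lemma \ref{Ltheta}, the locus $\Hss$ is the indecomposable part of the union of the images of the curves $D_{X,m}$. The sections $T$ add nothing, since $T$ maps to a point and meets $D_{X,m}$ when $\varepsilon=1$. By Proposition \ref{PKS}, no component of $D_{X,m}$ is contracted. So the components of $\Hss$ come from those components of the curves $D_{X,m}$ whose general point is indecomposable.

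Let $(X,m)$ be good. A general point $y$ of $D_{X,m}$ has $a$-number $1$, so it is indecomposable. At such a point, $U_1$ is the kernel of the $p$-th power map, so $(Y_0,\lambda_0)$ determines the triple. It then determines $X$ and $y$ by Lemma \ref{Lrigid}(3), and $m$ by Lemma \ref{Ltheta}(1). Thus $D_{X,m}$ maps generically injectively to $\CA_3$, and distinct good pairs give distinct components.

Every other component comes from one of three sources. The decomposable $X$ give $O(p^4)\cdot O(p)$ components, by Lemma \ref{Lcurve}(1). The fibers for indecomposable $X$ give $O(p^5)$ components, by Lemma \ref{Lfibers}. The dominant curves for the remaining pairs that are not good give $o(p^6)$ components, by the first assertion and Corollary \ref{Cdelta}. The count follows from \eqref{Emass}, since $1451520/36=8!$.
\end{proof}

\section{Applications}\label{Sapp}

\begin{theorem}\label{Tgenus}
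There is a function $\epsilon(p)$ tending to zero such that all but $o(p^6)$ irreducible components of $\Hss$ have geometric genus between $g_p-\epsilon(p)p^2$ and $g_p$, where
\[
g_p=1+\frac{(p^2-1)(2p-5)}4.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{Tmain}, it suffices to consider good pairs. For these, $D_{X,m}\equiv d\eta$. By \eqref{Enum}, \eqref{Enum2} and adjunction, the arithmetic genus $p_a$ of $D_{X,m}$ satisfies
\[
2p_a-2=2(p+1)d^2+(p+1)(p-4)d.
\]
So $p_a=g_p$. A generically injective map of curves is purely inseparable, so it preserves the geometric genus. Hence the component has geometric genus $g_p-\delta(D_{X,m})$. Choose $\epsilon(p)>0$ tending to zero such that the first sum in Corollary \ref{Cdelta} is at most $\epsilon(p)^2p^8$. Then at most $\epsilon(p)p^6$ good pairs have $\delta(D_{X,m})>\epsilon(p)p^2$.
\end{proof}

\begin{corollary}\label{Cpoints}
The lower and upper limits of $p^{-2n}\,\#\Hss(\FF_{p^{2n}})$ as $n\to\infty$ are both $(1+o(1))\,p^6/8!$ as $p\to\infty$.
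\end{corollary}

\begin{proof}
There is a supersingular elliptic curve $E$ over $\FF_{p^2}$ whose Frobenius endomorphism is $-p$. All its endomorphisms and all its $2$-torsion points are rational. Taking $Y_2=E^3$, we see that $P_X$, its family, and each $D_{X,m}$ are defined over $\FF_{p^2}$. So the components attached to good pairs are defined over $\FF_{p^2}$. By the Weil bound, both limits lie between the number of these components and the total number of components. Now apply Theorem \ref{Tmain}.
\end{proof}

\section{Appendix: Derivatives along the isoperiodic foliation}

In this section, we prove Proposition \ref{Pfol}. We may work over $\CC$, where $H$ consists of differentials of the second kind modulo exact ones. Locally on $B$, we change the coordinate $x$ so that the marked point is $\infty$. The curve becomes $y^2=f(x)$ with $f$ separable of degree $8$ or $7$, and
\[
L_1=\langle dx/y\rangle,\qquad L_2=\langle dx/y,\ x\,dx/y\rangle.
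\]
The tangent space of $B$ is the space of polynomials $\dot f$ of degree at most $8$, modulo the span of $f$, $f'$ and $xf'$.

\begin{proof}[Proof of Proposition \ref{Pfol}(1)]
The derivative of $dx/y$ is $-\dot f\,dx/2y^3$. It lies in $L_1$ exactly when it differs from a multiple of $dx/y$ by $d(r/y)$ for some polynomial $r$. This means that
\[
\dot f\equiv rf'-2r'f\pmod{\CC f}.
\]
The right side has degree $\deg f+\deg r-1$ unless $\deg f=2\deg r$. So $\deg r\in\{0,1,4\}$ if $\deg f=8$, and $\deg r\leq2$ if $\deg f=7$. Polynomials $r$ of degree at most one give the zero tangent vector. Hence the kernel has dimension at most one. The source and target have dimensions $6$ and $5$, so the map is surjective and its kernel is a line bundle. Since $B_\QQ$ is open in affine space, this line bundle is trivial.
\end{proof}

If $\deg f=7$, the kernel is spanned by the vector for $r=x^2$, which has degree $8$. So no leaf of $\partial$ lies in the locus where the marked point is a branch point.

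\begin{proof}[Proof of Proposition \ref{Pfol}(2)]
The bundle $L_1$ is stable under $\nabla_\partial$, hence so is $L_1^\perp$. By the Noetherian property, it suffices to show that the derivatives of all orders of the sections of $L_2$ span $L_1^\perp$ at each point. Their span is that of the parallel transports of $L_2$ from nearby points of the leaf, so its dimension is constant on each leaf. Suppose that it is less than $5$ on some leaf.

We may work where $\deg f=8$. After normalizing, write $f=r^2+s$, with
\[
r=x^4+ax^2+bx+c,\qquad s=s_3x^3+s_2x^2+s_1x+s_0.
\]
The leaf is parametrized by a solution of
\begin{equation}\label{Eflow}
2r\dot r+\dot s=\dot f=rf'-2r'f=rs'-2r's.
\end{equation}
Write $[g]$ for the class of $g\,dx/y$. Subtracting $d(gr/y)$ from the derivative of $g\,dx/y$, we find that $\nabla[g]=[\dot g-g'r]$. Also $[rr']=-[s']/2$, because $f'dx/y$ is exact. By \eqref{Eflow}, the coefficient of $x^2$ in $\dot r$ is $-5s_3/2$. Hence
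\[
\nabla[x]=-[r],\qquad\nabla^2[x]=-[\dot r+s'/2]\equiv s_3[x^2]\pmod{L_2},\qquad\nabla[x^2]=-2[xr].
\]
A non-zero exact form $g\,dx/y$, with $g$ a polynomial, has $\deg g\geq7$. So the five classes $[1],[x],[x^2],[r],[xr]$ are independent. It follows that $s_3$ vanishes identically on the leaf.

Dividing the right side of \eqref{Eflow} by $r$ now gives
\begin{gather*}
\dot a=0,\qquad\dot b=-3s_2,\qquad\dot c=-\tfrac72s_1,\qquad 0=\dot s_3=4as_2-8s_0,\\
\dot s_2=4as_1+6bs_2,\qquad\dot s_1=8cs_2+6bs_1-4as_0,\qquad\dot s_0=8cs_1-2bs_0.
\end{gather*}
Thus $s_0=as_2/2$. Put $e=c-a^2/4$, so that $\dot e=-\frac72s_1$. Differentiating $s_0=as_2/2$ gives $2es_1=abs_2$.

Suppose that $s_2$ vanishes identically. Then $s_0=0$, and $s_1\neq0$ because $f$ is not a square. So $e=0$, which contradicts $\dot e\neq0$. We may therefore restrict to the part of the leaf where $s_2\neq0$. There $b$ is not constant. With $v=s_1/s_2$, we have
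\begin{equation}\label{Ev}
2ev=ab,\qquad\dot v=8e-4av^2,\qquad\dot s_2=(4av+6b)s_2,\qquad6\dot e=7v\dot b.
\end{equation}
Differentiating the first equation gives $(7v^2-3a)s_2=2e\dot v=16e^2-8aev^2$. Differentiate once more, substitute $2e\dot v=(7v^2-3a)s_2$, and divide by $s_2$. The result is
\[
14v(8e-4av^2)+(7v^2-3a)(12av+6b)+112ev-28av^3=0.
\]
Using $2ev=ab$, this simplifies to
\begin{equation}\label{Elast}
b\,(47a+21v^2)=18a^2v.
\end{equation}

If $a=0$, then \eqref{Elast} gives $v=0$, and \eqref{Ev} gives $e=0$. So $f=(x^4+bx)^2+s_2x^2$, which is not separable.

If $a\neq0$, then $\Delta=47a+21v^2$ is non-zero by \eqref{Elast}, and $b=18a^2v/\Delta$. Since $b$ is not constant, neither is $v$, and $e=ab/2v=9a^3/\Delta$. The relation $6\dot e=7v\dot b$ becomes
\[
-2268\,a^3v=126\,a^2v\,(47a-21v^2).
\]
So $21v^2=65a$, and $v$ is constant. Both cases lead to a contradiction, which completes the proof.
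\end{proof}

\end{document}
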